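# 3d Mirror Symmetry for Quivers on Three Intersecting Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the partition functions of 3d $\mathcal N=2$ linear quivers with adjoint matter that live on the three toric $\mathbb S^3$'s of the squashed $\mathbb S^5$ and interact through 1d multiplets where the spheres meet. For any number of nodes and arbitrary ranks, we prove that the residue sum defining the partition function is a residue of the $\mathbb S^5$ integrand of a 5d Abelian quiver. S-duality then turns it into a finite product of double and single Sine functions. The case of one node and two spheres is the master identity of Nieri, Pan and Zabzine.

## 1 Introduction

Mirror symmetry of 3d gauge theories [1] is inherited from type IIB S-duality whenever a brane construction is available [2]. One way to see this is to start from two S-dual 5d theories and to engineer codimension 2 defects in both by Higgsing [3]. A generic Higgsing produces defects on several intersecting subspaces, coupled through fields on the intersections [4, 5].

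Nieri, Pan and Zabzine applied this strategy to 5d SQED on $\mathbb S^5$ [6]. They obtained a *master identity*, which evaluates the partition function of two adjoint SQCD theories (SQCDA) on two intersecting three-spheres. They supported it by formal manipulations and computer checks, and left the extension to quivers open. The matching of poles with hook Young diagrams, for two spheres and one node, is due to Pan and Peelaers [5], who also discuss the extra poles that must cancel. A residue formula for three spheres and one node is stated, without a detailed derivation, in [7]. Analogues on other backgrounds appear in [8, 9]. On a single sphere, the quiver formula below is of the same type as the $A_n$ Selberg integrals of [10, 11], and we do not claim that case as new.

In this paper, we prove a master identity for **linear quivers of any length, on all three spheres, with arbitrary ranks**. The partition function vanishes unless the ranks are non-decreasing along the quiver, and otherwise it equals that of an explicit collection of free 3d and 1d multiplets. We also prove the underlying residue formula for any number of flavors.

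As in [5, 6], the matrix model is defined by a residue prescription. Ours is the Jeffrey-Kirwan (JK) rule, restricted to the poles of non-positive level defined in section 3.1. We prove that the restriction is immaterial for one node on three spheres and for any quiver on two spheres. For longer quivers on three spheres it is part of our definition.

The proof integrates out one variable at a time. We record the variables as dipoles, following the free field description of the $q$-Virasoro modular triple [12]. Unwanted poles cancel in pairs, by a mechanism modelled on the regularity of $qq$-characters [13].

The rest of the paper is organized as follows. Section 2 reviews the 5d partition functions in two duality frames. Section 3 defines the defect theories and states the results, and section 4 discusses what remains open. Appendix A lists the special functions, and appendix B contains the proofs.

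## 2 5d instanton partition functions

Throughout, $\{\alpha,\beta,\gamma\}=\{1,2,3\}$ and
$$
\omega\equiv\omega_1+\omega_2+\omega_3,\qquad \Omega\equiv\omega_1\omega_2\omega_3,\qquad L\equiv\mathbb Z\omega_1+\mathbb Z\omega_2+\mathbb Z\omega_3 .
$$
The squashing parameters are generic: they have positive real parts, no ratio $\omega_\alpha/\omega_\beta$ is real, and both $(\omega_\alpha)$ and $(1/\omega_\alpha)$ are linearly independent over $\mathbb Q$.

### 2.1 Duality frames

For a Young diagram $\lambda$, let $K_\lambda\equiv\sum_{(i,j)\in\lambda}q_1^{i-1}q_2^{j-1}$, and let $*$ invert $q_1,q_2$. We use the character [14, Theorem 2.11]
$$
\begin{aligned}
E_{\lambda\mu}&\equiv K_\lambda+(q_1q_2)^{-1}K_\mu^*-(1-q_1^{-1})(1-q_2^{-1})K_\lambda K_\mu^*\\
&=\sum_{(i,j)\in\lambda}q_1^{\,i-1-\mu^\vee_j}q_2^{\,\lambda_i-j}+\sum_{(i,j)\in\mu}q_1^{\,\lambda^\vee_j-i}q_2^{\,j-1-\mu_i},
\end{aligned}\tag{2.1}
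$$
and set $\mathcal N_{\lambda\mu}(Q)\equiv\prod_{w\in E_{\lambda\mu}}(1-Qw)$. The $\mathrm U(1)^r$ linear quiver with one flavor at each end has instanton sum
$$
\mathcal Z\equiv\sum_{\lambda_1,\dots,\lambda_r}\ \prod_{s=1}^r\frac{z_s^{|\lambda_s|}}{\mathcal N_{\lambda_s\lambda_s}(1)}\prod_{s=0}^r\mathcal N_{\lambda_{s+1}\lambda_s}(Q_s),\qquad\lambda_0=\lambda_{r+1}=\emptyset .\tag{2.2}
$$

This sum is evaluated by a theorem of Carlsson, Nekrasov and Okounkov [15, Corollary 1]. In our conventions, it says that the operator with matrix elements $\mathcal N_{\lambda\mu}(Q)/\mathcal N_{\lambda\lambda}(1)$, in a suitable homogeneous basis of $\mathbb C[p_1,p_2,\dots]$, is
$$
\exp\Big(\sum_{k\ge1}\frac{(1-Q^k)\,p_k}{k(1-q_1^{-k})(1-q_2^{-k})}\Big)\,Q^{L_0}\,\exp\Big(\sum_{k\ge1}\big(1-(Q/q_1q_2)^k\big)\frac{\partial}{\partial p_k}\Big),
$$
where $L_0$ is the degree. The sum (2.2) is the vacuum element of $r+1$ such operators separated by $z_s^{L_0}$. Normal ordering gives its S-dual form
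$$
\mathcal Z=\prod_{1\le s\le t\le r}\frac{(Z_{st}Q_t)_\infty\,(Z_{st}Q_{s-1}q_1q_2)_\infty}{(Z_{st}q_1q_2)_\infty\,(Z_{st}Q_{s-1}Q_t)_\infty},\qquad Z_{st}\equiv z_sQ_sz_{s+1}\cdots Q_{t-1}z_t,\tag{2.3}
$$
where $(x)_\infty\equiv(x;q_1,q_2)_\infty$.

### 2.2 $\mathbb S^5$ partition functions

Let $\phi_1,\dots,\phi_r$ be the Coulomb parameters and $\zeta_1,\dots,\zeta_r$ the inverse couplings. Set $\phi_0\equiv0$, $\phi_{r+1}\equiv m$ and $\theta_s\equiv\phi_{s+1}-\phi_s$, where $m\notin L$ is a mass. The $\mathbb S^5$ integrand is glued from three copies of (2.2) [16]:
$$
Z_{5d}(\phi)\equiv\prod_{s=1}^r\mathrm e^{-\mathrm i\pi\zeta_s\phi_s^2/\Omega}\ \prod_{s=0}^r\frac1{S_3(\theta_s)}\ \prod_{\gamma=1}^3\mathcal Z_\gamma .\tag{2.4}
$$
In $\mathcal Z_\gamma$, the parameters $q_1,\ q_2,\ Q_s,\ z_s$ are the values of $\mathrm e^{2\pi\mathrm ix/\omega_\gamma}$ at
$$
x=\omega_\alpha,\qquad\omega_\beta,\qquad\theta_s,\qquad\zeta_s-\tfrac12(\theta_{s-1}+\theta_s).
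$$

Write $\zeta_{st}\equiv\zeta_s+\dots+\zeta_t$. Then $Z_{st}$ corresponds to $x=\zeta_{st}-\frac12(\theta_{s-1}+\theta_t)$. By (A.4), the three copies of each factor in (2.3) fuse into a triple Sine function. The four Bernoulli polynomials form a second difference, and contribute
$$
\exp\big[-\mathrm i\pi\zeta_{st}\,\theta_{s-1}(\theta_t-\omega)/\Omega\big].
$$
For fixed $u$ we have $\sum_{s\le u\le t}\theta_{s-1}(\theta_t-\omega)=\phi_u\big(m-\phi_u-(r+1-u)\omega\big)$, so the Gaussian cancels. Using $S_3(x+\omega)=S_3(-x)$, we obtain the dual frame
$$
Z_{5d}(\phi)=\frac{\exp\big[-\frac{\mathrm i\pi}\Omega\sum_s\zeta_s\phi_s\big(m-(r+1-s)\omega\big)\big]}{\prod_{s=0}^rS_3(\theta_s)}\prod_{s\le t}\prod_\pm\frac{S_3\big(\pm\zeta_{st}+\frac12(\theta_t-\theta_{s-1})\big)}{S_3\big(\pm\zeta_{st}+\frac12(\theta_t+\theta_{s-1})\big)} .\tag{2.5}
$$

## 3 Mirror symmetry

### 3.1 The defect theories

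Fix rank vectors $n_s=(n_s^1,n_s^2,n_s^3)\in\mathbb Z_{\ge0}^3$ for $s=1,\dots,r$. The field content is as follows.

- The sphere $\mathbb S^3_{(\alpha)}$ carries the gauge group $\mathrm U(n_1^\alpha)\times\dots\times\mathrm U(n_r^\alpha)$. There is an adjoint chiral at each node and a pair of bi-fundamental chirals on each link. Node $r$ also has one fundamental and one anti-fundamental chiral.
- Each intersection circle carries a pair of 1d bi-fundamental chirals for every node. It also carries a 1d Fermi multiplet for every pair of adjacent nodes on different spheres.

The 3d and 1d determinants are built from
$$
S^\alpha(x)\equiv S_2(x|\omega_\beta,\omega_\gamma),\qquad S^{\alpha\beta}(x)\equiv2\sin(\pi x/\omega_\gamma).
$$
Each integration variable $u_a$ has a sphere $\alpha(a)$ and a node $s(a)$. With $\alpha=\alpha(a)$, define
$$
V_{ab}\equiv\begin{cases}S^\alpha(u_a-u_b)/S^\alpha(u_a-u_b-\omega_\alpha),&\alpha(b)=\alpha,\\[2pt]1/S^{\alpha\beta}(u_a-u_b-\omega_\alpha),&\alpha(b)=\beta\ne\alpha.\end{cases}
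$$
The integrand and the partition function are
$$
I(u)\equiv\prod_a\mathrm e^{2\pi\mathrm i\zeta_{s(a)}\omega_\alpha(u_a-\omega_\alpha/2)/\Omega}\prod_{s(a)=r}\frac{S^\alpha(m-u_a)}{S^\alpha(-u_a)}\ \frac{\prod_{a\ne b,\ s(a)=s(b)}V_{ab}}{\prod_{s(a)=s(b)+1}V_{ab}},\tag{3.1}
$$
$$
Z_n\equiv\frac1{\prod_{s,\alpha}n_s^\alpha!}\int\prod_a\frac{\rho_{\alpha(a)}\,\mathrm du_a}{2\pi\mathrm i}\ I(u),\qquad\rho_\alpha\equiv\frac{2\pi}{\sqrt{\omega_\beta\omega_\gamma}\,S^\alpha(-\omega_\alpha)}.\tag{3.2}
$$

To define the integral, we assign charges to the poles. Let $C_\alpha\equiv\mathbb Z_{\ge0}\omega_\beta+\mathbb Z_{\ge0}\omega_\gamma$. The fundamental poles $u_a\in C_\alpha$ have charge $e_a$, and the anti-fundamental poles have charge $-e_a$. The vector multiplet factors are entire by (A.2). All remaining poles have charge $e_a-e_b$, and are listed below.

| Multiplet | Labels | Poles |
|---|---|---|
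| adjoint | same sphere, $s(a)=s(b)$ | $u_a\in u_b-\omega_\alpha+C_\alpha$ |
| bi-fundamental | same sphere, $s(a)=s(b)-1$ | $u_a\in u_b+C_\alpha$ |
| bi-fundamental | same sphere, $s(a)=s(b)+1$ | $u_a\in u_b+\omega+C_\alpha$ |
| 1d chirals | $\alpha(a)<\alpha(b)$, $s(a)=s(b)$ | poles of $V_{ab}V_{ba}$ |

We take a JK vector $\eta$ with positive entries. A basis of charges containing some $-e_a$ never has $\eta$ in its cone, so only points with all $u_a\in L$ contribute. At such a point, the **level** of $u_a$ is its coordinate along $\omega_{\alpha(a)}$. For an integer $\Lambda$ larger than all the ranks, set
$$
Z_n^{(\Lambda)}\equiv\frac{\prod_a(-\rho_{\alpha(a)})}{\prod_{s,\alpha}n_s^\alpha!}\sum_v\operatorname*{JK\text{-}Res}_{u=v}I(u).\tag{3.3}
$$
The sum runs over lattice points with all coordinates in $[-\Lambda,\Lambda]$ and all levels $\le0$. It is a finite sum of exponentials in $\zeta$, and $Z_n$ is its coefficient-wise limit as $\Lambda\to\infty$. For $r=1$ and $n_1=(1,1,0)$, the contributing points are the two families listed in appendix C of [6].

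### 3.2 Higgsing, residues and mirror symmetry

Set $n_0\equiv0$ and
$$
d_s\equiv n_s-n_{s-1},\qquad N_s\equiv\sum_\alpha n_s^\alpha\omega_\alpha,\qquad\Delta_s\equiv N_s-N_{s-1}\ \ (s\le r),\qquad\Delta_{r+1}\equiv-m-N_r .
$$
We call $n$ *increasing* if all $d_s\in\mathbb Z_{\ge0}^3$.

> **Proposition 1 (residues).** The limit $Z_n$ exists. It vanishes unless $n$ is increasing, and in that case
> $$
> Z_n=\frac{\operatorname{Res}_{\phi_s=-N_s}Z_{5d}(\phi)}{\operatorname{Res}_{\phi_s=0}Z_{5d}(\phi)},\tag{3.4}
> $$
> where the residues are taken in $\theta_0,\dots,\theta_{r-1}$.

The proof is in appendix B. Up to an overall exponential, (3.4) is a power series in the variables $\mathrm e^{2\pi\mathrm i\zeta_s/\omega_\gamma}$. By (2.3) it converges when they are small, for example for large positive imaginary $\zeta_s$.

We can now evaluate (3.4) in the dual frame. For $d\in\mathbb Z_{\ge0}^3$ and $\Delta=\sum_\alpha d^\alpha\omega_\alpha$, define
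$$
[x]_d\equiv\frac{S_3(x)}{S_3(x+\Delta)}=(-1)^{d^1d^2d^3}\,\frac{\prod_\alpha\prod_{k=0}^{d^\alpha-1}S^\alpha(x+k\omega_\alpha)}{\prod_{\alpha<\beta}\prod_{k=0}^{d^\alpha-1}\prod_{l=0}^{d^\beta-1}S^{\alpha\beta}(x+k\omega_\alpha+l\omega_\beta)} .\tag{3.5}
$$
The second form follows from (A.1). At $x=-\Delta$, the same relations give
$$
[-\Delta]_d=\frac{S_3'(-\Delta)}{S_3'(0)}=(-1)^{d^1d^2d^3}\prod_\alpha\prod_{k=1}^{d^\alpha}S^\alpha(-k\omega_\alpha)\prod_{\alpha<\beta}\prod_{k=1}^{d^\alpha}\prod_{l=1}^{d^\beta}S^{\alpha\beta}(-k\omega_\alpha-l\omega_\beta).\tag{3.6}
$$
Inserting (2.5) into (3.4), with $\theta_{s-1}=-\Delta_s$, yields our main result.

> **Proposition 2 (master identity).** For every $r\ge1$ and every increasing $n$,
> $$
> Z_n=\mathrm e^{\frac{\mathrm i\pi}\Omega\sum_s\zeta_sN_s(m-(r+1-s)\omega)}\ \frac{[m]_{n_r}}{\prod_{s=1}^r[-\Delta_s]_{d_s}}\ \prod_{1\le s\le t\le r}\prod_\pm\frac1{\big[\pm\zeta_{st}-\frac12(\Delta_s+\Delta_{t+1})\big]_{d_s}} .\tag{3.7}
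> $$

The right hand side continues $Z_n$ meromorphically to all $\zeta$ and to real squashing parameters. It is symmetric under relabeling the spheres, so the ordering used for the 1d charges does not affect the answer.

The level condition can be removed in all the geometries of [6], and in the one-node case of [7].

> **Proposition 3 (poles of positive level).** If $r=1$, or if one of the three spheres carries no gauge group, then dropping the condition on the levels in (3.3) does not change $Z_n^{(\Lambda)}$.

### 3.3 Warming up: SQED/XYZ duality

For $r=1$ and $n_1=(1,0,0)$, the master identity is the familiar SQED/XYZ relation
$$
Z_n=\mathrm e^{\mathrm i\pi\zeta(m-\omega)/\omega_2\omega_3}\,\frac{S^1(m)}{S^1(-\omega_1)\prod_\pm S^1(\frac m2\pm\zeta)} .
$$
For $n_1=\dots=n_r=(1,0,0)$, we may use $u_r$ and the differences $u_s-u_{s+1}$ as variables. The integral splits into $r$ copies of the one above, with FI parameters $\zeta_{1t}$ and with $m$ replaced by $-\omega_1$ for $t<r$. Their product agrees with (3.7), including the exponential.

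### 3.4 Generalization: SQCDA/XYZ duality on three spheres

For $r=1$ and arbitrary $n=(n^1,n^2,n^3)$, we find
$$
Z_n=\mathrm e^{\mathrm i\pi\zeta N(m-\omega)/\Omega}\ \frac{[m]_n}{[-N]_n\,[\frac m2+\zeta]_n\,[\frac m2-\zeta]_n}.\tag{3.8}
$$
By (3.5) and (3.6), this describes a generalized XYZ model on each sphere and free 1d multiplets on each circle.

Setting $n^3=0$ gives the master identity of [6], up to the constant normalization of the measure and of the 1d determinants. The dictionary is $\zeta=8\pi^2\mathrm i/g^2$ and $m=\mathrm i(\tilde M-M)+\omega$, with all $u_a$ translated by $\mathrm iM-\omega/2$. The exponent printed in Proposition 2 of [6] has an additional term proportional to $n^1n^2$. That term is absent from (3.8), and also from the equivalent formula in section 3.5 of [6].

### 3.5 Generalization: quiver gauge theories

For two nodes, the case proposed in section 3.6 of [6], we obtain
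$$
Z_n=\frac{\mathrm e^{\frac{\mathrm i\pi}\Omega[\zeta_1N_1(m-2\omega)+\zeta_2N_2(m-\omega)]}\ [m]_{n_2}}{[-\Delta_1]_{d_1}[-\Delta_2]_{d_2}\prod_\pm\big[\pm\zeta_1-\frac{N_2}2\big]_{d_1}\big[\pm\zeta_{12}+\frac{m+\Delta_2}2\big]_{d_1}\big[\pm\zeta_2+\frac{m+N_1}2\big]_{d_2}} .
$$
For general $r$, the mirror side has no gauge fields. It has $2n_r^\alpha+2\sum_sn_s^\alpha$ chirals on $\mathbb S^3_{(\alpha)}$, one for each factor $S^\alpha$ in (3.7), and one 1d multiplet for each factor $S^{\alpha\beta}$. The multiplets charged under the topological symmetries are labeled by the roots $\pm\zeta_{st}$ of $A_r$.

### 3.6 Generalization: more flavors

Replace the flavor factor in (3.1) by $\prod_{A=1}^FS^\alpha(\tilde m_A-u_a)/S^\alpha(m_A-u_a)$, where no difference of the $2F$ masses lies in $L$. Coordinates and levels in $m_A+L$ are measured from $m_A$.

Then $Z_n$ is a sum over decompositions $n=\sum_An_A$ into increasing rank vectors. Each term is the residue of the $\mathbb S^5$ integrand of the $\mathrm U(F)^r$ quiver at $\phi_{s,A}=m_A-N_{s,A}$, divided by the residue at $\phi_{s,A}=m_A$. This is proved in appendix B.7. For $r=1$ it is the three-sphere residue formula stated in [7].

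## 4 Discussion and outlook

We have shown that the poles of the intersecting quiver matrix model are labeled by three chains of nested staircases, one chain for each circle. The residues reproduce the three instanton sums of the parent theory, and S-duality gives the mirror partition function in closed form.

Two questions about the prescription remain. For $r\ge2$ with all three spheres occupied, we expect the poles of positive level to cancel as well, but we have not proved it. Also, we have worked with residue sums and have not exhibited a single non-compact contour that produces them. On the physical side, we have not determined the superpotential of the mirror theory.

## A Special functions

We use the multiple Sine functions of [17]. They satisfy
$$
\frac{S_3(x)}{S_3(x+\omega_\alpha)}=S^\alpha(x),\qquad\frac{S^\alpha(x)}{S^\alpha(x+\omega_\beta)}=S^{\alpha\beta}(x),\qquad\frac{S^{\alpha\beta}(x)}{S^{\alpha\beta}(x+\omega_\gamma)}=-1,\tag{A.1}
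$$
$$
S_3(\omega-x)=S_3(x),\qquad S^\alpha(\omega_\beta+\omega_\gamma-x)S^\alpha(x)=1,\qquad S^\alpha(x)S^\alpha(-x)=-S^{\alpha\beta}(x)S^{\alpha\gamma}(x).\tag{A.2}
$$
The function $S_3$ is entire and its zeros lie in $L$. It has a simple zero at each non-positive integer combination of the $\omega_\alpha$.

The function $S^\alpha$ has simple zeros on $-C_\alpha$ and simple poles on $\omega_\beta+\omega_\gamma+C_\alpha$, and $(S^\alpha)'(0)=2\pi/\sqrt{\omega_\beta\omega_\gamma}$. Writing $\mathbf 1(\cdot)$ for an indicator function, its order of vanishing is
$$
\operatorname{ord}_{\,i\omega_1+j\omega_2+k\omega_3}S^1=\delta_{i,0}\big(\mathbf 1(j\le0)-\mathbf 1(k>0)\big).\tag{A.3}
$$

Finally, with $(x;q_1,q_2)_\infty=\exp\big(-\sum_{k\ge1}x^k/[k(1-q_1^k)(1-q_2^k)]\big)$ for small $x$,
$$
\prod_{\gamma}\big(\mathrm e^{2\pi\mathrm ix/\omega_\gamma};\mathrm e^{2\pi\mathrm i\omega_\alpha/\omega_\gamma},\mathrm e^{2\pi\mathrm i\omega_\beta/\omega_\gamma}\big)_\infty=\mathrm e^{\frac{\mathrm i\pi}6B_{33}(x)}S_3(x),\tag{A.4}
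$$
where $\Omega\,B_{33}(x)=(x-\frac\omega2)^3-\frac14(\omega_1^2+\omega_2^2+\omega_3^2)(x-\frac\omega2)$.

## B Derivation of the residue formula

### B.1 Charges

A *charge* is a finite formal sum $\chi=\sum_x\chi_xT^x$, with $x\in\mathbb C$, $\chi_x\in\mathbb Z$ and $T^xT^y=T^{x+y}$. We write
$$
\chi^*\equiv\sum_x\chi_xT^{-x},\qquad|\chi|\equiv\sum_x\chi_x,\qquad\mu_2(\chi)\equiv\sum_x\chi_x\,x^2,
$$
$$
T_\alpha\equiv T^{\omega_\alpha},\qquad P_\gamma\equiv(1-T_\alpha)(1-T_\beta),\qquad\Pi\equiv(1-T_1)(1-T_2)(1-T_3).
$$
Let $\langle\chi\rangle$ be the leading Laurent coefficient of $\prod_xS_3(x+\varepsilon)^{\chi_x}$ at $\varepsilon=0$. This map turns sums into products. By (A.1), the charges $(1-T_\alpha)T^x$, $P_\gamma T^x$ and $\Pi T^x$ correspond to the functions $S^\alpha$, $S^{\alpha\beta}$ and $-1$. In particular,
$$
\langle\Pi\chi\rangle=(-1)^{|\chi|}.\tag{B.1}
$$

For charges $\Psi_1,\dots,\Psi_r$ with $|\Psi_s|=1$, put $\Psi_0\equiv1$, $\Psi_{r+1}\equiv T^m$ and
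$$
\mathcal W(\Psi)\equiv S_3(m)\ \mathrm e^{-\frac{\mathrm i\pi}\Omega\sum_s\zeta_s\mu_2(\Psi_s)}\ \Big\langle\sum_{s=1}^r\Psi_s\Psi_s^*-\sum_{s=0}^r\Psi_{s+1}\Psi_s^*\Big\rangle .\tag{B.2}
$$
A variable $u$ on sphere $\alpha$ is represented by the dipole $D_\alpha(u)\equiv(T_\alpha^{-1}-1)T^u$, which is added to the $\Psi_s$ of its node.

**Lemma 1.**

(a) If $\Psi_s=1+\sum_{s(a)=s}D_{\alpha(a)}(u_a)$ with generic $u$, then $\mathcal W(\Psi)=I(u)\prod_a\rho_{\alpha(a)}$.

(b) $\mathcal W$ depends on each $\Psi_s$ only modulo $\Pi$.

*Proof.* (a) Write $D_a$ for the dipole of $u_a$. The terms of (B.2) linear in the dipoles reduce to $(1-T^m)D_a^*$ for $s(a)=r$, which gives the flavor factor. Next, $\langle D_aD_b^*\rangle=V_{ab}$ for $a\ne b$, and $\langle D_aD_a^*\rangle=\rho_{\alpha(a)}$. Finally, $\mu_2(D_\alpha(u))=-2\omega_\alpha(u-\omega_\alpha/2)$ gives the FI term.

(b) Adding $\Pi f$ to $\Psi_s$ does not change $\mu_2$. It changes the bracketed charge by
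$$
\Pi f(\Psi_s-\Psi_{s-1})^*+(\Psi_s-\Psi_{s+1})(\Pi f)^*+\Pi f(\Pi f)^* .
$$
Each term is $\Pi\chi$ for some $\chi$ with $|\chi|=0$, so (B.1) applies. ∎

The elements $1-T_\gamma$ are pairwise coprime in $\mathbb Z[T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$. Hence two charges supported on $L$ agree modulo $\Pi$ as soon as they agree under each of the three substitutions $T_\gamma=1$.

### B.2 Staircases and instanton sums

A *state* $\sigma$ of rank $n$ consists of subsets $J_s^\gamma$ of the $(\alpha,\beta)$-plane $\mathbb Z^2$, for all $s$ and $\gamma$. Each $J_s^\gamma$ is obtained by removing a Young diagram $\lambda_s^\gamma$ from the corner of the quadrant $(-n_s^\alpha,-n_s^\beta)+\mathbb Z_{\ge0}^2$. We require
$$
\mathbb Z_{\ge0}^2\equiv J_0^\gamma\subset J_1^\gamma\subset\dots\subset J_r^\gamma .\tag{B.3}
$$
States exist only for increasing $n$, and there is exactly one state of rank $0$. A state is *bounded* if every $J_s^\gamma$ contains $(\Lambda,-n_s^\beta)$ and $(-n_s^\alpha,\Lambda)$. To a state we attach the charges
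$$
\Phi_s(\sigma)\equiv T^{-N_s}\Big(1-\sum_\gamma P_\gamma\,K_{\lambda_s^\gamma}(T_\alpha,T_\beta)\Big).
$$

**Lemma 2.** For increasing $n$, the sum of $\mathcal W(\Phi(\sigma))$ over all states of rank $n$ is the right hand side of (3.4).

*Proof.* In $\Phi_t\Phi_s^*$, the terms involving two different $\gamma$'s have the form $\Pi\chi$ with $|\chi|=0$, and drop out by (B.1). By the first line of (2.1), the other terms give
$$
\langle\Phi_t\Phi_s^*\rangle=\langle T^{\theta}\rangle\prod_\gamma\ \prod_{T^w\in E_{\lambda_t^\gamma\lambda_s^\gamma}}\frac1{S^{\alpha\beta}(\theta+w)},\qquad\theta=N_s-N_t,\tag{B.4}
$$
provided no sine vanishes. Here $E$ is evaluated at $(T_\alpha,T_\beta)$. The same formula holds for the last hypermultiplet, with $\theta=m+N_r$ and $\lambda_{r+1}^\gamma=\emptyset$.

No sine vanishes for $t=s$, by (2.1), or for the last hypermultiplet, since $m\notin L$. Now let $t=s+1\le r$, and write $\lambda=\lambda_t^\gamma$, $\mu=\lambda_s^\gamma$, $d=d_t$. A sine vanishes exactly when $E_{\lambda\mu}$ contains $T_\alpha^{d^\alpha}T_\beta^{d^\beta}$. By (2.1), this means that some $(i,j)\in\lambda$ satisfies
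$$
j=\lambda_i-d^\beta,\qquad\mu_j^\vee=i-1-d^\alpha .
$$
On the other hand, $J_s^\gamma\subset J_t^\gamma$ means that $\lambda_{i'+d^\alpha}-d^\beta\le\mu_{i'}$ for all $i'\ge1$. A box as above violates this inequality at $i'=i-d^\alpha$. Conversely, the smallest violating $i'$ gives such a box, with $i=i'+d^\alpha$. Thus the states are precisely the diagrams with non-zero summands in (2.2).

It remains to substitute $S^{\alpha\beta}(x)=\mathrm i\,\mathrm e^{-\mathrm i\pi x/\omega_\gamma}(1-\mathrm e^{2\pi\mathrm ix/\omega_\gamma})$. The powers of $\mathrm i$ cancel between vector multiplets and hypermultiplets. Let $\Sigma_\lambda$ be the sum of the exponents in $K_\lambda(T_\alpha,T_\beta)$. The exponents in $E_{\lambda\mu}$ add up to $\Sigma_\lambda-\Sigma_\mu-(\omega_\alpha+\omega_\beta)|\mu|$. These sums also cancel along the quiver, leaving the factor
$$
\prod_s\mathrm e^{-\mathrm i\pi(\theta_{s-1}+\theta_s)|\lambda_s^\gamma|/\omega_\gamma}.
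$$
Since $\mu_2(\Phi_s)=N_s^2-2\sum_\gamma\omega_\alpha\omega_\beta|\lambda_s^\gamma|$, we recover the Gaussian and the parameters $z_s$ of (2.4). The factors $\langle T^\theta\rangle$ give the ratio of the perturbative residues. At $\phi=0$ only the empty diagrams contribute, so $\mathcal Z_\gamma=1$ there. ∎

Proposition 1 therefore follows from the finite identity
$$
Z_n^{(\Lambda)}=\sum_{\sigma\ \text{bounded, of rank }n}\mathcal W(\Phi(\sigma)),\tag{B.5}
$$
which we prove in the next three subsections.

### B.3 Ordering the residues

The following fact about type $A$ arrangements is known [18]. We include the argument.

**Lemma 3.** Let $f(\xi_1,\dots,\xi_\ell)$ be a meromorphic germ at $0$. Suppose its poles lie on hyperplanes $\xi_a=0$ of charge $e_a$, and $\xi_a=\xi_b$ of charge $e_a-e_b$ with $b<a$. For $\eta$ with positive entries, its JK residue is $\operatorname{Res}_{\xi_\ell=0}\cdots\operatorname{Res}_{\xi_1=0}f$.

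*Proof.* Both functionals depend only on the homogeneous component of degree $-\ell$. By [19], this component is a linear combination of fractions whose denominators do not span, and of inverse products of a basis of charges.

View the charges as edges of a graph on $\{0,1,\dots,\ell\}$, with $e_a$ joining $a$ to $0$. If they do not span, some connected component misses $0$. The JK residue then vanishes by definition, and the iterated residue vanishes at the first variable of that component.

A basis is a spanning tree rooted at $0$. Both functionals equal $1$ if every vertex is preceded by its neighbor towards the root, and both equal $0$ otherwise. ∎

We integrate the spheres in the order $3,2,1$, which respects the charges of the 1d poles. When treating one sphere, we rename the axes so that it is called sphere 1. To a variable at node $s$ and at the point $i\omega_1+j\omega_2+k\omega_3$ we assign the **key**
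$$
\tau\equiv(k,-i,-s).
$$
We order the variables lexicographically by key, breaking ties by their labels.

In each of the first three rows of the table in section 3.1, $u_a$ has a strictly larger key than $u_b$. Lemma 3 therefore applies with this order. *The order does not depend on the coordinates $j$*, so these can be summed over at each step.

### B.4 Adding one variable

Fix a state and put $\nu_t\equiv n_t^1$. For $0\le t\le r$, define the column heights
$$
h_t(c)\equiv\min\{j:(c,j)\in J_t^3\},\qquad g_t(c)\equiv\min\{k:(c,k)\in J_t^2\},
$$
where $c$ is the coordinate along axis 1. They equal $+\infty$ for $c<-\nu_t$, and are non-increasing in both $c$ and $t$. We set $h_{r+1}=g_{r+1}=-\infty$. Omitting the infinite columns from the sums, we have
$$
\Phi_t\big|_{T_3=1}=(1-T_1)\sum_cT_1^cT_2^{h_t(c)},\qquad\Phi_t\big|_{T_2=1}=(1-T_1)\sum_cT_1^cT_3^{g_t(c)}.\tag{B.6}
$$
A dipole at $v=(i,j,k)$ is
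$$
D_1(v)=(1-T_1)\,T_1^{i-1}T_2^jT_3^k.\tag{B.7}
$$
It thus has the same form as a column at $c=i-1$ with heights $j$ and $k$.

Let $\Theta$ denote the dipoles of the variables to be integrated later, held at generic values. Consider
$$
F_\sigma(u)\equiv\mathcal W\big(\Phi(\sigma)+D_1(u)+\Theta\big),
$$
with the new dipole at node $s$. The factors that can vanish or diverge on $L$ are
$$
\prod_wS^1(w-u)^{(\Phi_{s+1}-\Phi_s)_w}\ \prod_wS^1(u-\omega_1-w)^{(\Phi_s-\Phi_{s-1})_w},\tag{B.8}
$$
where $\Phi_{r+1}$ is omitted. By (A.3) and (B.6), the order of $\prod_wS^1(w-u)^{(\Phi_t)_w}$ at $u=v$ is
$$
A_t(v)=x_t(i,j)+y_t(i,k),
$$
where
$$
x_t(i,j)\equiv\mathbf 1\big(h_t(i)\le j<h_t(i-1)\big),\qquad y_t(i,k)\equiv\epsilon_t(i-1,k)-\epsilon_t(i,k),\qquad\epsilon_t(c,k)\equiv\mathbf 1\big(k<g_t(c)<\infty\big).
$$
These all vanish for $t=r+1$. Since $S^1(u-\omega_1-w)=1/S^1(w+\omega-u)$, the order of $F_\sigma$ at $v$ is $X+Y$, with
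$$
\begin{aligned}
X&\equiv x_{s+1}(i,j)-x_s(i,j)-x_s(i-1,j-1)+x_{s-1}(i-1,j-1),\\
Y&\equiv y_{s+1}(i,k)-y_s(i,k)-y_s(i-1,k-1)+y_{s-1}(i-1,k-1).
\end{aligned}\tag{B.9}
$$
The first product in (B.8) depends on $-u$, whereas $\langle\cdot\rangle$ shifts every argument by $+\varepsilon$. The leading Laurent coefficient of $F_\sigma$ at $v$ is therefore
$$
(-1)^{A_{s+1}(v)-A_s(v)}\ \mathcal W\big(\Phi(\sigma)+D_1(v)+\Theta\big).\tag{B.10}
$$

**Lemma 4.** We always have $X\ge-1$. Equality holds in exactly two cases:

(i) $i=-\nu_s$ and $j\ge\max\{h_s(i),h_{s+1}(i-1)\}$;

(ii) $i>-\nu_s$, $j\ne h_s(i-1)$, and
$$
\max\{h_s(i),h_{s+1}(i-1)\}\le j\le\min\{h_s(i-2),h_{s-1}(i-1)\}.
$$

In case (ii), exchanging $j$ with $h_s(i-1)$ is a fixed-point-free involution on the pairs $(\sigma,j)$. It preserves $X$, $Y$ and the other staircases, and it reverses the sign of (B.10). For $i\le\Lambda$, it also preserves the conditions that $\sigma$ is bounded and $|j|\le\Lambda$.

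*Proof.* The term $x_s(i,j)$ can be non-zero only if $j<h_s(i-1)$, and $x_s(i-1,j-1)$ only if $j>h_s(i-1)$. Hence $X\ge-1$.

Suppose $x_s(i,j)=1$. By nesting, $x_{s-1}(i-1,j-1)=0$, and $x_{s+1}(i,j)=0$ exactly when $j\ge h_{s+1}(i-1)$.

Suppose instead $x_s(i-1,j-1)=1$. By nesting, $x_{s+1}(i,j)=0$, and $x_{s-1}(i-1,j-1)=0$ exactly when $j\le h_{s-1}(i-1)$. Together these give (i) and (ii).

The interval in (ii) is the set of values that $h_s(i-1)$ may take when all other heights are fixed. The exchange therefore gives another state in case (ii). It respects the bounds because $i-1<\Lambda$ and both exchanged numbers lie in $[-\Lambda,\Lambda]$.

By (B.6) and (B.7), the exchange preserves $\Phi_s+D_1(v)$ under each substitution $T_\gamma=1$, and hence modulo $\Pi$. So $\mathcal W$ is unchanged, by Lemma 1(b). Finally, $x_{s+1}(i,j)-x_s(i,j)$ equals $-1$ for $j<h_s(i-1)$ and $0$ for $j>h_s(i-1)$. The sign in (B.10) is thus reversed. ∎

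### B.5 Proof of Proposition 1

Define the *keys of a state* to be
$$
\big(g_t(i-1),-i,-t\big),\qquad1\le t\le r,\quad-\nu_t<i\le0 .
$$
They are pairwise distinct.

Suppose the earlier spheres have been integrated, with result $\sum_\sigma\mathcal W(\Phi(\sigma)+\Theta)$. Here $\sigma$ runs over the bounded states with the prescribed ranks on those spheres and rank zero on the others. Before the first sphere, this holds by Lemma 1(a).

**Claim.** Fix the keys $\tau_1\le\dots\le\tau_\ell$ of the first $\ell$ variables of the current sphere. Apply $-\operatorname{Res}$ to these variables in order, and sum over their coordinates $j\in[-\Lambda,\Lambda]$. The result is $\sum_\sigma\mathcal W(\Phi(\sigma)+\Theta)$, where $\sigma$ now runs over the bounded states whose list of keys is $\tau_1,\dots,\tau_\ell$. The ranks on the other spheres are unchanged.

We argue by induction on $\ell$. Let the next key be $\tau=(k,-i,-s)\ge\tau_\ell$, with $i\le0$.

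*Step 1: $Y\ge0$.* Every finite column with $c<0$ has a key $(g_t(c),-c-1,-t)\le\tau$. Hence $\epsilon_t(c,k)=0$ for all $c<0$. For the same reason, $\epsilon_t(c,k-1)=0$ when $c=i-2$, and when $(c,t)=(i-1,s-1)$. Formula (B.9) reduces to
$$
Y=\delta_{i,0}\big(\epsilon_s(0,k)-\epsilon_{s+1}(0,k)\big)+\epsilon_s(i-1,k-1).\tag{B.11}
$$
This is non-negative because $g_{s+1}(0)\le g_s(0)$. Every pole is therefore simple, and has $X=-1$ and $Y=0$.

*Step 2: cancellation.* The involution of Lemma 4 leaves the heights $g_t$, and hence the keys, unchanged. The poles of case (ii) therefore cancel in the sum over $\sigma$ and $j$.

*Step 3: the remaining poles.* In case (i), either $s=r$ or $\nu_{s+1}>\nu_s$. The ordering of the keys then gives $k\ge g_{s+1}(i-1)$. If $i<0$, it also gives $k\ge g_s(i)$, and $Y=0$. If $i=0$, then (B.11) gives $Y=\mathbf 1(k<g_s(0))$.

So there is a pole exactly when adding the column
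$$
h_s(i-1)=j,\qquad g_s(i-1)=k
$$
produces a state $\sigma'$. This state is bounded and has the additional key $\tau$. By (B.6) and (B.7), $\Phi(\sigma)+D_1(v)\equiv\Phi(\sigma')$ modulo $\Pi$. Also $A_{s+1}(v)-A_s(v)=-1$, so (B.10) gives
$$
-\operatorname*{Res}_{u=v}F_\sigma(u)=\mathcal W\big(\Phi(\sigma')+\Theta\big).
$$

*Step 4: every state arises once.* Let $\sigma'$ be a bounded state with largest key $(k,-i,-s)$. Since $g_s$ is non-increasing, the column $i-1$ is the leftmost finite column of node $s$. Node $s-1$ has no finite column there, because such a column would have a larger key. Removing this column therefore gives a bounded state $\sigma$, and $\sigma'$ arises from this $\sigma$ only. The claim follows.

By the claim, assignments with a repeated key contribute zero. Each set of distinct keys arises from $\prod_sn_s^1!$ labelings, which contribute equally and cancel the factorials in (3.3). Summing over the sets of keys completes the current sphere. After the third sphere we obtain (B.5), and Lemma 2 finishes the proof. ∎

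### B.6 Proof of Proposition 3

We now allow levels $1\le i\le\Lambda$.

Suppose first that one of the other two spheres is empty or not yet integrated. We choose its axis as axis 3, so that $g_t(c)=0$ for $c\ge0$ and $t\le r$. Then (B.9) gives $Y=0$ for $i\ge2$. For $i=1$ it gives
$$
Y=\epsilon_{s-1}(-1,k-1)-\epsilon_s(-1,k-1),
$$
and both terms vanish by the ordering of the keys. The poles at positive level are thus simple and belong to case (ii) of Lemma 4. They cancel as in Step 2, so the claim of B.5 still holds.

This covers every stage except the last one when all three spheres are occupied. In that case $r=1$ by hypothesis. The only poles linking variables of the last sphere are then adjoint poles, in which $u_a$ has lower level than $u_b$. By Lemma 3, we may integrate the variables of positive level first, in order of decreasing level.

Suppose there is such a variable, and let $i\ge1$ be the level of the first one. It is added to a state with $\nu_0=\nu_1=0$, for which $Y$ is obtained from $X$ by exchanging axes 2 and 3. Lemma 4 gives an involution $\mathsf x\mapsto\mathsf x'$ of the data $\mathsf x=(J_1^3,j)$ with $X=-1$. Likewise, it gives an involution $\mathsf y\mapsto\mathsf y'$ of the data $\mathsf y=(J_1^2,k)$ with $Y=-1$. Neither affects the order of the later variables.

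Write $F(\mathsf x,\mathsf y)\equiv F_\sigma(v+\varepsilon)$. Simple poles cancel in pairs under the appropriate involution, so only the case $X=Y=-1$ remains.

Modulo $\Pi$, the change $\mathsf x\to\mathsf x'$ adds a multiple of $P_3$ to the total charge, and $\mathsf y\to\mathsf y'$ independently adds a multiple of $P_2$. Their cross terms in (B.2) are trivial by (B.1). Hence
$$
F(\mathsf x,\mathsf y)F(\mathsf x',\mathsf y')=F(\mathsf x',\mathsf y)F(\mathsf x,\mathsf y'),
$$
and the four terms add up to
$$
\frac{\big(F(\mathsf x,\mathsf y)+F(\mathsf x',\mathsf y)\big)\big(F(\mathsf x,\mathsf y)+F(\mathsf x,\mathsf y')\big)}{F(\mathsf x,\mathsf y)} .
$$
By Lemma 4, each factor in the numerator has at most a simple pole at $\varepsilon=0$. The denominator has a double pole, so the sum is regular. All contributions with a variable of positive level therefore cancel. ∎

### B.7 More flavors

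Use (B.2) with $\Psi_0=\sum_AT^{m_A}$, $\Psi_{r+1}=\sum_AT^{\tilde m_A}$ and $|\Psi_s|=F$, normalized to equal $1$ at $\Psi_s=\Psi_0$. Lemma 1 holds with the same proof.

At a contributing point, each variable lies in one of the classes $m_A+L$. Factors linking different classes are finite and non-zero. We can therefore apply B.3–B.6 to one class at a time, including the other classes in $\Theta$. The number of ways to distribute the labels among the classes converts the factorials in (3.3) into those of the individual classes. We obtain
$$
Z_n=\sum_{\sigma_1,\dots,\sigma_F}\mathcal W\Big(\sum_AT^{m_A}\Phi(\sigma_A)\Big),
$$
where the ranks of the states add up to $n$.

Now apply (B.4) to each pair of classes. The factors $\langle T^\theta\rangle$ give the residue of the one-loop determinant of the $\mathrm U(F)^r$ quiver. The sines give its three Nekrasov summands in trigonometric form, and $\mu_2$ gives the classical action and the instanton weights. This is the statement of section 3.6. ∎
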